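\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}^{+}}
\newcommand{\Jac}{\mathrm{Jac}_f}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mss}{m_{\mathrm{mss}}}
\newcommand{\mst}{m_{\mathrm{stab}}}

\begin{document}

\begin{flushleft}
{\Large\bf Multistability of zero-one reaction networks with any number of species}\\[4pt]
Claude. Autonomous unpublished manuscript
\end{flushleft}

\section*{Abstract}
A reaction network is zero-one if all its stoichiometric coefficients are $0$ or $1$. Jiao, Tang and Zeng found the smallest multistable zero-one networks among those with at most three species. We remove the restriction on the species and prove three results. 1. A two-dimensional zero-one network never admits nondegenerate multistationarity. Outside an explicit degenerate family, a positive steady state attracts its whole positive compatibility class. 2. Measured by (species, reactions, dimension), multistable zero-one networks have exactly two minimal sizes: the known size $(3,6,3)$ and a new size $(4,4,3)$. More generally, we find the least number of reactions needed for multistability for every number of species $s$ and every dimension $r$, except that for $s=r=4$ we only show that it is six or seven. 3. Three-dimensional zero-one networks with four reactions admit arbitrarily many stable positive steady states. The main new tool is a weighted-median inequality, which we combine with the theory of planar flows.

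\section*{Author summary}
A chemical switch needs two stable states. Computer searches have shown that a zero-one network on three species needs three independent directions of change and six reactions to act as a switch. We ask what additional species can achieve. They cannot lower the dimension: in dimension two, a nondegenerate positive steady state is reached from every positive initial state with the same conserved quantities. They can lower the number of reactions: four species and four reactions suffice, and with more species four reactions can support any number of stable states.

\section{Introduction}
A mass-action system is multistable if it has two stable positive steady states with the same conserved quantities. This property passes from a network to many of its enlargements \cite{BP,BBH}, so one would like to know where it first appears. We say that a network with $s$ species, $m$ reactions and an $r$-dimensional stoichiometric subspace has \emph{size} $(s,m,r)$.

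\begin{question}\label{q}
How many species, reactions and dimensions does a zero-one network need in order to admit multistability?
\end{question}

For unrestricted coefficients, small multistationary and multistable networks were studied by Joshi and Shiu \cite{JS} and by Tang and Xu \cite{TX}; there, dimension one is enough. Zero-one networks, which include the usual models of phosphorylation, are more rigid. Tang and Wang \cite{TW} found sign restrictions on their Jacobian matrices and deduced that a Hopf bifurcation requires dimension at least four.

The closest earlier work is that of Jiao, Tang and Zeng \cite{JTZ}. They excluded nondegenerate multistationarity for $r=1$, and, with computer assistance, for $r=2$ and $s\le3$. For $s=r=3$ they showed that the least number of reactions is five for nondegenerate multistationarity and six for multistability. This answers Question \ref{q} when the number of species is minimized first. Later, Jiao and Tang \cite{JT} sorted small zero-one networks by their steady-state ideals, and Tang and Zhang \cite{TZ} listed the multistable quadratic networks of size $(3,6,3)$. The degenerate two-dimensional networks were classified by Tang, Wang and Zhang \cite{TWZ} for $s\le 3$ and by Chen and Tang \cite{CT} for all $s$. To our knowledge, it has remained open whether more species allow a multistable network of smaller dimension, and how few reactions they allow.

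Our main results are the following.
\begin{itemize}
\item[{\bf (1)}] In a two-dimensional zero-one network with any number of species, a positive steady state is stable, and it is unique and globally attracting in its positive compatibility class. The only exceptions are the ``paired'' networks, whose positive steady states are all degenerate and whose dynamics we also describe (Theorem \ref{thm:two}).
\item[{\bf (2)}] The least numbers of reactions are those in Table \ref{tab} (Theorem \ref{thm:least}). In particular, the minimal sizes of multistable zero-one networks are exactly $(3,6,3)$ and $(4,4,3)$ (Corollary \ref{cor:min}).
\item[{\bf (3)}] For every $N\geq 2$, some zero-one network of size $(4N-1,4,3)$ admits $N$ stable positive steady states (Theorem \ref{thm:many}).
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $r\le2$ & $s>r\ge3$ & $s=r=3$ & $s=r=4$ & $s=r\ge5$\\ \hline
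Nondegenerate multistationarity & impossible & $r+1$ & $5$ & $6$ & $r+2$\\ \hline
Multistability & impossible & $r+1$ & $6$ & $6$ or $7$ & $r+2$\\ \hline
\end{tabular}
\caption{The least number of reactions in a zero-one network with $s$ species and dimension $r$. The cases with $r=1$ or $s\le3$ are due to \cite{JTZ}.}\label{tab}
\end{table}

The proof of (1) has three steps. First, the positive steady states of an unpaired network are stable. This local step rests on ideas from \cite{TW,JTZ,CT}. Second, we prove that the species moving away from a steady state carry at most half of the logarithmic distance to it (Lemma \ref{lm:median}). Third, the divergence is negative, so a solution that leaves every compact set is eventually monotone in each coordinate (Lemma \ref{lm:planar}). Such a solution would violate the second step. Convergence and uniqueness then follow from the Poincar\'e--Bendixson theorem. Unlike the persistence results \cite{Pa,OA} for weakly reversible and related networks, the argument uses no reversibility assumption. For (2) and (3) we combine (1) with explicit networks that can be checked by hand. The only computer-assisted fact we use is the lower bound of six reactions for $s=r=3$, quoted from \cite{JTZ}.

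Section \ref{sec:back} fixes the notation. Section \ref{sec:res} states the results, gives examples and derives Theorem \ref{thm:least}. Section \ref{sec:meth} contains the other proofs, and Section \ref{sec:app} contains the material on planar flows.

\section{Background}\label{sec:back}
\subsection{Chemical reaction networks}
A \emph{zero-one network} $G$ has species $X_1,\dots,X_s$ and reactions
\[
\alpha_{1j}X_1+\dots+\alpha_{sj}X_s\xrightarrow{\kappa_j}\beta_{1j}X_1+\dots+\beta_{sj}X_s,\qquad j=1,\dots,m,
\]
where the \emph{reactant} $\alpha_j=(\alpha_{ij})_i$ and the \emph{product} $\beta_j=(\beta_{ij})_i$ are distinct vectors in $\{0,1\}^s$, and $\kappa_j>0$. Put $\cY=(\alpha_{ij})$ and $\cN=(\beta_{ij}-\alpha_{ij})$. The \emph{stoichiometric subspace} $S$ is the image of $\cN$, and the \emph{dimension} of $G$ is $r=\dim S$. The zero-one condition gives
\begin{equation}\label{eq:01}
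2\alpha_{ij}-1=-\cN_{ij}\qquad\text{whenever }\cN_{ij}\ne0 .
\end{equation}
The mass-action system is
\[
\dot x=f(x):=\cN v(x),\qquad v_j(x):=\kappa_jx^{\alpha_j}=\kappa_j\prod_i x_i^{\alpha_{ij}}.
\]
At a positive point its Jacobian matrix is
\begin{equation}\label{eq:jac}
\Jac(x)=\cN\,\diag(v(x))\,\cY^\top\diag(x)^{-1}.
\end{equation}
A \emph{positive (compatibility) class} is a nonempty set $\cP=(x+S)\cap\R^s_{>0}$. It is convex and open in $x+S$, and $f$ is tangent to it.

A species is \emph{trivial} if its row of $\cN$ is zero. On a positive class its concentration is a positive constant, which can be absorbed into the rate constants. So deleting the trivial species changes neither the dimension nor the dynamics on a given class.

\subsection{Multistationarity and multistability}
A \emph{positive steady state} is a point $x\in\R^s_{>0}$ with $f(x)=0$. It is \emph{nondegenerate} if the map $\Jac(x)|_S\colon S\to S$ is invertible, and \emph{stable} if all eigenvalues of this map have negative real parts. A stable steady state attracts a neighbourhood of itself in its class. A network \emph{admits (nondegenerate) multistationarity} if, for some rate constants, some positive class contains at least two (nondegenerate) steady states. It \emph{admits multistability} if the same holds for stable steady states. We use the following known result.

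\begin{theorem}[{\cite[Theorems 2 and 4]{JTZ}}]\label{thm:JTZ}
A one-dimensional zero-one network admits no multistationarity. Among the zero-one networks with $s=r=3$, the least number of reactions is five for nondegenerate multistationarity and six for multistability.
\end{theorem}

\section{Results}\label{sec:res}
We begin with dimension two, where one family has to be treated separately.

\begin{definition}
A zero-one network is \emph{paired} if, after its trivial species are deleted, there is a zero-one vector $y$ such that every reactant equals $y$ or $\one-y$. Here $\one=(1,\dots,1)^\top$.
\end{definition}

\begin{theorem}\label{thm:two}
Let $G$ be a two-dimensional zero-one network with any number of species. Fix the rate constants, and let $\cP$ be a positive class that contains a steady state $x^*$.
\begin{enumerate}[(I)]
\item If $G$ is not paired, then $x^*$ is stable and is the only steady state in $\cP$. Every solution starting in $\cP$ exists for all $t\ge0$ and converges to $x^*$.
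\item If $G$ is paired, then $\cP$ is a union of parallel invariant open segments or half-lines. Each of them contains exactly one steady state, which attracts it. All these steady states are degenerate.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:two}
No two-dimensional zero-one network admits nondegenerate multistationarity. If such a network has a steady state in a positive class, then every solution in that class converges to a positive steady state.
\end{corollary}

\begin{example}
The network
\[
X_1+X_2\to X_3+X_4,\qquad X_3\to X_1,\qquad X_1+X_4\to X_1+X_2
\]
is two-dimensional and not paired. If all rate constants are $1$, then $(1,1,1,1)$ is a steady state. By Theorem \ref{thm:two}, it attracts every positive point with $x_1+x_3=x_2+x_4=2$.
\end{example}

\begin{remark}
The existence of $x^*$ is a necessary hypothesis, and it can depend on the rate constants. The unpaired network
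$0\xrightarrow{\kappa_1}X_1$, $X_1\xrightarrow{\kappa_2}X_1+X_2$, $X_2\xrightarrow{\kappa_3}X_1$, $X_1\xrightarrow{\kappa_4}0$
satisfies $\dot x_1+\dot x_2=\kappa_1+(\kappa_2-\kappa_4)x_1$. It has a positive steady state if $\kappa_2<\kappa_4$. Otherwise all its positive solutions are unbounded.
\end{remark}

We now turn to Question \ref{q}. For $s\ge r\ge1$, let $\mss(s,r)$ be the least $m$ such that some zero-one network of size $(s,m,r)$ admits nondegenerate multistationarity, and put $\mss(s,r)=\infty$ if there is none. Define $\mst(s,r)$ in the same way for multistability. Clearly $\mss\le\mst$.

\begin{theorem}\label{thm:least}
Let $s\ge r\ge 1$.
\begin{enumerate}[(I)]
\item If $r\le2$, then $\mss(s,r)=\mst(s,r)=\infty$.
\item If $s>r\ge3$, then $\mss(s,r)=\mst(s,r)=r+1$.
\item If $r\ge3$, then $\mss(r,r)=r+2$. If $r\ge5$, then $\mst(r,r)=r+2$. Finally, $\mst(3,3)=6$ and $\mst(4,4)\in\{6,7\}$.
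\end{enumerate}
\end{theorem}

\begin{proof}
Part (I) follows from Theorem \ref{thm:JTZ} and Corollary \ref{cor:two}.

For the other parts we use Lemma \ref{lm:enlarge}: both properties can be carried from size $(s,m,r)$ to the sizes $(s+1,m,r)$ and $(s+1,m+1,r+1)$.

(II) A positive steady state $x$ gives a nonzero vector $v(x)\in\ker\cN$, so $m\ge r+1$. Example \ref{ex:443} below is multistable of size $(4,4,3)$. Enlarging it gives the size $(s,r+1,r)$ whenever $s>r\ge3$.

(III) By Lemma \ref{lm:square}, $\mss(r,r)\ge r+2$. Theorem \ref{thm:JTZ} provides a nondegenerately multistationary network of size $(3,5,3)$, and Lemma \ref{lm:575} provides a multistable network of size $(5,7,5)$. Enlarging them gives the first two claims. The value $\mst(3,3)=6$ is part of Theorem \ref{thm:JTZ}, and one enlargement gives $\mst(4,4)\le7$.
\end{proof}

\begin{corollary}\label{cor:min}
In the componentwise order, the minimal sizes of zero-one networks admitting nondegenerate multistationarity are $(3,5,3)$ and $(4,4,3)$. For multistability they are $(3,6,3)$ and $(4,4,3)$.
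\end{corollary}
\begin{proof}
By Theorem \ref{thm:least} these sizes occur, and any network with either property has $s\ge r\ge3$ and $m\ge4$. If $s\ge4$, its size is at least $(4,4,3)$. If $s=3$, Theorem \ref{thm:JTZ} applies.
\end{proof}

\begin{example}\label{ex:443}
Consider the network
\[
X_1+X_4\xrightarrow{1}X_3,\qquad X_3\xrightarrow{6}X_1+X_2+X_3,\qquad X_2\xrightarrow{1}X_4,\qquad X_2+X_3+X_4\xrightarrow{1/6}X_2+X_4 .
\]
Here $v=(x_1x_4,\ 6x_3,\ x_2,\ x_2x_3x_4/6)$ and
\[
f=(v_2-v_1,\ v_2-v_3,\ v_1-v_4,\ v_3-v_1).
\]
The dimension is three, and $x_2+x_4-x_1$ is conserved. A positive point is a steady state exactly when the four rates agree, that is, when $x=(t^2,6t,t,6/t)$ for some $t>0$. This point lies in the class $x_2+x_4-x_1=11$ exactly when $(t-1)(t-2)(t-3)=0$. So this class contains three steady states:
\[
(1,6,1,6),\qquad(4,12,2,3),\qquad(9,18,3,2).
\]
After substituting $x_4=11+x_1-x_2$, the Jacobian matrix of $(f_1,f_2,f_3)$ at these points is
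\[
\begin{pmatrix}-t^2-6/t&t^2&6\\0&-1&6\\6/t&-1&-6\end{pmatrix}.
\]
For $t=1,2,3$ its characteristic polynomials are
\[
z^3+14z^2+25z+12,\qquad z^3+14z^2+43z-6,\qquad z^3+18z^2+77z+12 .
\]
By the Routh--Hurwitz criterion, all roots of $z^3+c_1z^2+c_2z+c_3$ have negative real parts if and only if $c_1>0$ and $c_1c_2>c_3>0$. Hence the first and the third steady states are stable.
\end{example}

\begin{remark}
We have not decided whether a multistable zero-one network of size $(4,6,4)$ exists. This is the only undetermined entry of Table \ref{tab}, and it does not affect Corollary \ref{cor:min}.
\end{remark}

By the results above, a class contains at most one stable positive steady state if $r\le2$ or $m\le3$. The last theorem shows that for $r=3$ and $m=4$ there is no bound at all.

\begin{theorem}\label{thm:many}
Let $N\ge2$ and $n=2N-1$. Write $U=U_1+\dots+U_n$ and $V=V_1+\dots+V_{n-1}$. The zero-one network
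\begin{equation}\label{eq:many}
U+V\to Y+Z,\qquad Y+Z\to U+V+Y+Z,\qquad U+Y\to U,\qquad U+Z\to U
\end{equation}
has size $(4N-1,4,3)$. For suitable rate constants, some positive class contains exactly $2N-1$ steady states. All of them are nondegenerate, and $N$ of them are stable.
\end{theorem}

\begin{remark}
Unlimited multistability is known for multisite phosphorylation \cite{TG,FRW}, where the dimension and the number of reactions both grow with $N$. In \eqref{eq:many} they are fixed and the reactants grow instead. This growth is unavoidable. If $r=3$ and every reactant involves at most $d$ species, then B\'ezout's theorem allows at most $d^3$ nondegenerate steady states in a class.
\end{remark}

\section{Methods}\label{sec:meth}
\subsection{Jacobian matrices of zero-one networks}
This subsection contains the local part of Theorem \ref{thm:two}. The signs of the principal minors used below were found in \cite{TW}, and it was deduced in \cite{JTZ} that nondegenerate positive steady states are stable in dimension two. That degenerate two-dimensional networks are paired can be read off from the classification in \cite{CT}. We need the corresponding statement for a single steady state, and we give a short direct proof.

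\begin{lemma}\label{lm:local}
If a two-dimensional zero-one network is not paired, then all its positive steady states are stable.
\end{lemma}
\begin{proof}
Delete the trivial species, and let $x$ be a positive steady state. Write $v_j=v_j(x)$. For each $i$ we have
\[
\varphi_i:=\sum_{j:\,\cN_{ij}=-1}v_j=\sum_{j:\,\cN_{ij}=1}v_j>0 .
\]
By \eqref{eq:jac}, $\Jac(x)=-\diag(\varphi)\,B\,\diag(x)^{-1}$, where $B$ has the entries
\begin{equation}\label{eq:b}
b_{ik}=\sum_{j:\,\cN_{ij}=-1}\frac{v_j}{\varphi_i}\,\alpha_{kj}-\sum_{j:\,\cN_{ij}=1}\frac{v_j}{\varphi_i}\,\alpha_{kj}.
\end{equation}
Both sums are averages of zeros and ones with positive weights. So $|b_{ik}|\le1$, and $b_{ii}=1$ by \eqref{eq:01}.

The image of $\Jac(x)$ lies in $S$, so the characteristic polynomial of $\Jac(x)$ is $z^{s-2}$ times that of $\Jac(x)|_S$. With $d_i=\varphi_i/x_i$, the latter is therefore $z^2+c_1z+c_2$, where
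\[
c_1=\sum_id_i>0,\qquad c_2=\sum_{i<k}d_id_k(1-b_{ik}b_{ki})\ge0 .
\]
If $c_2>0$, then $x$ is stable.

Suppose that $c_2=0$. Then $b_{ik}=b_{ki}=\pm1$ for all $i,k$. If $1,i,k$ are distinct, the principal minor of $B$ on these indices is $2(b_{1i}b_{1k}b_{ik}-1)$. It vanishes because $B$ has rank at most two. Hence $b_{ik}=b_{1i}b_{1k}$, and this identity also holds when two of $1,i,k$ coincide.

Take any reaction $j$, and choose $i$ with $\cN_{ij}\ne0$. For every $k$, one of the averages in \eqref{eq:b} equals $1$ and the other equals $0$. It follows that
\[
2\alpha_{kj}-1=-\cN_{ij}b_{ik}=(-\cN_{ij}b_{1i})\,b_{1k}\qquad\text{for all }k.
\]
So $\alpha_j$ is $y$ or $\one-y$, where $y_k=(1+b_{1k})/2$. The network is then paired, contrary to the hypothesis.
\end{proof}

\subsection{Two-dimensional zero-one networks}
The next lemma is the key to the global behaviour. It holds on the whole class, however far from the steady state.

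\begin{lemma}\label{lm:median}
Let $x^*$ be a positive steady state of a two-dimensional zero-one network, and let $x$ be a point of the same positive class. Put $w_i=|\log(x_i/x_i^*)|$. Then
\begin{equation}\label{eq:half}
\sum_{i:\ (x_i-x_i^*)f_i(x)>0}w_i\ \le\ \frac12\sum_{i=1}^sw_i .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $x\ne x^*$. Let $A=\{i: x_i\ne x_i^*\}$, and let $\varepsilon_i$ be the sign of $x_i-x_i^*$ for $i\in A$. The \emph{weight} of a subset of $A$ is the sum of its $w_i$. Let $w=\sum_i w_i$ be the weight of $A$.

\emph{Step 1: a median species.} Choose $e\in S$ such that $x-x^*$ and $e$ form a basis of $S$, and put $\theta_i=e_i/(x_i-x_i^*)$ for $i\in A$. Choose $p\in A$ with $\theta_p$ as small as possible such that $\{i:\theta_i\le\theta_p\}$ has weight at least $w/2$. Then $\{i:\theta_i\ge\theta_p\}$ also has weight at least $w/2$.

For a vector $\xi=a(x-x^*)+be$ in $S$, the number $\varepsilon_i\xi_i$ has the sign of $\xi_i/(x_i-x_i^*)=a+b\theta_i$. This is a monotone function of $\theta_i$. So it is at least $a+b\theta_p$ on one of the two sets above, and at most $a+b\theta_p$ on the other. Hence, for every $\xi\in S$:
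\begin{enumerate}[(a)]
\item if $\varepsilon_p\xi_p>0$, then $\{i\in A:\varepsilon_i\xi_i>0\}$ has weight at least $w/2$;
\item if $\varepsilon_p\xi_p\le0$, then $\{i\in A:\varepsilon_i\xi_i\le0\}$ has weight at least $w/2$.
\end{enumerate}

\emph{Step 2: the median species does not move away.} Since $\log(x_i/x_i^*)=\varepsilon_iw_i$ for $i\in A$, we can write
\[
v_j(x)=C\,v_j(x^*)\exp(E_j/2),\qquad E_j:=\sum_{i\in A}(2\alpha_{ij}-1)\varepsilon_iw_i,
\]
where $C=\exp(\frac12\sum_{i\in A}\varepsilon_iw_i)$ does not depend on $j$. The $i$-th term of $E_j$ is $\pm w_i$. By \eqref{eq:01}, it is $-w_i$ if $\varepsilon_i\cN_{ij}>0$, and it is $w_i$ if $\varepsilon_i\cN_{ij}<0$.

If $\varepsilon_p\cN_{pj}>0$, apply (a) to the $j$-th column of $\cN$. The negative terms of $E_j$ then carry at least half of the weight, so $E_j\le0$. If $\varepsilon_p\cN_{pj}<0$, apply (a) to the negative of that column to get $E_j\ge0$. Comparing term by term, we obtain
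\[
\varepsilon_pf_p(x)=C\sum_j\varepsilon_p\cN_{pj}v_j(x^*)\exp(E_j/2)\le C\sum_j\varepsilon_p\cN_{pj}v_j(x^*)=C\varepsilon_pf_p(x^*)=0 .
\]

\emph{Step 3.} Now (b) applies to $\xi=f(x)\in S$, and it gives \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lm:compact}
Let $\cP$ be a positive class of a two-dimensional zero-one network, and suppose that it contains a steady state $x^*$. Then the planar vector field $f|_{\cP}$ has negative divergence. Moreover, every solution starting in $\cP$ exists for all $t\geq 0$ and stays in a compact subset of $\cP$.
\end{lemma}
\begin{proof}
The divergence is the trace of $\Jac(x)|_S$, which equals the trace of $\Jac(x)$. By \eqref{eq:01} and \eqref{eq:jac}, this trace is
\[
-\sum_{(i,j):\ \cN_{ij}=-1}\frac{v_j(x)}{x_i}.
\]
The sum is not empty, because $\cN\ne0$ and $\cN v(x^*)=0$. So the divergence is negative.

Let $x(t)$, $0\le t<T\leq\infty$, be a maximal solution in $\cP$. Suppose that it lies in no compact subset of $\cP$. By Lemma \ref{lm:planar}, each $f_i(x(t))$ has constant sign for $t$ near $T$. So each $x_i(t)$ is eventually monotone and has a limit $L_i\in[0,\infty]$ as $t\to T$. The set $I=\{i:L_i=0\text{ or }L_i=\infty\}$ is not empty, since otherwise the solution together with its limit would be a compact subset of $\cP$.

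Put $w_i(t)=|\log(x_i(t)/x^*_i)|$. For $i\notin I$, the function $w_i(t)$ is bounded. For $i\in I$, it tends to infinity. Moreover, the eventual sign of $f_i(x(t))$ is positive if $L_i=\infty$ and negative if $L_i=0$. So $(x_i(t)-x_i^*)f_i(x(t))>0$ for all $i\in I$ and all $t$ near $T$. Hence the left side of \eqref{eq:half}, divided by $\sum_iw_i(t)$, tends to $1$. This contradicts Lemma \ref{lm:median}.

The solution therefore stays in a compact subset of $\cP$, and $T=\infty$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that there are no trivial species.

(I) Take a solution in $\cP$. By Lemmas \ref{lm:compact} and \ref{lm:PB}, its $\omega$-limit set contains a steady state in $\cP$. This steady state is stable by Lemma \ref{lm:local}, so the solution converges to it. Thus $\cP$ is the disjoint union of the basins of attraction of its steady states. Each basin is nonempty and open in $\cP$, again by Lemma \ref{lm:local}. Since $\cP$ is connected, there is only one basin, namely that of $x^*$.

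(II) We have $f(x)=x^y\xi+x^{\one-y}\xi'$ with constant vectors $\xi,\xi'\in S$, where $\xi_i=\sum_{j:\,\alpha_j=y}\kappa_j\cN_{ij}$. Put $\rho(x)=x^y/x^{\one-y}$. From $f(x^*)=0$ we get $\xi'=-\rho(x^*)\xi$, and so
\begin{equation}\label{eq:paired}
f(x)=x^{\one-y}\bigl(\rho(x)-\rho(x^*)\bigr)\,\xi .
\end{equation}
Every row of $\cN$ contains both $1$ and $-1$, because it is nonzero and orthogonal to $v(x^*)$. By \eqref{eq:01}, it follows that $\xi_i<0$ if $y_i=1$, and $\xi_i>0$ if $y_i=0$.

Fix $x\in\cP$, and consider the open interval of those $\tau$ for which $x+\tau\xi$ is positive. Along this interval every factor $x_i$ or $1/x_i$ of $\rho$ is strictly decreasing. At each end, some coordinate tends to $0$ or $\infty$. So $\rho$ decreases strictly from $\infty$ to $0$, and it equals $\rho(x^*)$ at exactly one point. By \eqref{eq:paired}, this point is the only steady state on the segment or half-line, and every solution on it moves along it and converges to this point. Finally, \eqref{eq:paired} shows that $\Jac$ has rank at most one, so all the steady states are degenerate.
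\end{proof}

\subsection{Three-dimensional zero-one networks}
The idea for Theorem \ref{thm:many} is to use the conserved quantities to build two polynomials with only negative roots whose difference has prescribed positive roots.

\begin{proof}[Proof of Theorem \ref{thm:many}]
There are $2n+1=4N-1$ species. The subspace $S$ is spanned by the vectors of $U+V$, $Y$ and $Z$, so $r=3$. Put
\[
Q(u)=\prod_{k=1}^{n-1}(u+k),\qquad R(u)=\prod_{k=1}^n(u-k),\qquad P=Q+\delta R .
\]
For $k=0,\dots,n-1$, the value $Q(-k-\frac12)$ has the sign $(-1)^k$. Fix $\delta>0$ so small that $P$ has the same signs at these $n$ points. Near $-\infty$, the polynomial $P$ has the sign $(-1)^n$. So $P$ has $n$ negative roots, and $P(u)=\delta\prod_{i=1}^n(u+a_i)$ with all $a_i>0$.

Take the rate constants $(\delta,1,\delta,\delta)$. Consider the positive class on which $U_i$, $V_k$, $Y$ and $Z$ have the concentrations $u+a_i$, $u+k$, $y$ and $z$. On this class $P(u)$ and $Q(u)$ are positive, and the system reads
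\[
\dot u=yz-P(u)Q(u),\qquad \dot y=P(u)\bigl(Q(u)-y\bigr),\qquad \dot z=P(u)\bigl(Q(u)-z\bigr).
\]
The steady states are given by $y=z=Q(u)$ and $P(u)=Q(u)$. The last equation says $R(u)=0$. So there are exactly $n$ steady states, at $u=1,\dots,n$.

At $u=k$, write $q=Q(k)>0$, $P'=P'(k)>0$ and $Q'=Q'(k)>0$. The Jacobian matrix is
\[
q\begin{pmatrix}-P'-Q'&1&1\\Q'&-1&0\\Q'&0&-1\end{pmatrix}.
\]
It has the eigenvector $(0,1,-1)^\top$ with eigenvalue $-q$. On the invariant plane $y=z$ it acts by
\[
q\begin{pmatrix}-P'-Q'&2\\Q'&-1\end{pmatrix}.
\]
This matrix has negative trace. Its determinant is $q^2(P'-Q')=\delta q^2R'(k)$, which is nonzero and has the sign $(-1)^{n-k}$. So all the steady states are nondegenerate, and the $N$ steady states with odd $k$ are stable.
\end{proof}

\subsection{Zero-one networks of higher dimension}
It remains to prove the three lemmas used for Theorem \ref{thm:least}. The first is an elementary instance of inheritance (compare \cite{BP,BBH}), and the second is known (see \cite{BB}). We include their short proofs.

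\begin{lemma}\label{lm:enlarge}
If some zero-one network of size $(s,m,r)$ admits nondegenerate multistationarity, then so do zero-one networks of the sizes $(s+1,m,r)$ and $(s+1,m+1,r+1)$. The same holds for multistability.
\end{lemma}
\begin{proof}
For the first size, choose a nontrivial species $X_i$ and replace it by $X_i+X_{s+1}$ in every reaction. This repeats a row of $\cN$, so the dimension is unchanged. Divide $\kappa_j$ by a number $c>0$ whenever $\alpha_{ij}=1$, and lift the given class by $x_{s+1}=x_i+c$. The new rates are $v_j(x)(1+x_i/c)^{\alpha_{ij}}$. They depend polynomially on $1/c$ and reduce to the old rates at $1/c=0$. By the implicit function theorem, nondegenerate steady states persist for large $c$, and stable ones remain stable.

For the second size, add $X_{s+1}$ to the product of the first reaction, and add the reaction $X_{s+1}\to0$ with rate constant $1$. The new stoichiometric subspace is $S\times\R$. The old equations are unchanged, and $\dot x_{s+1}=v_1(x)-x_{s+1}$. Each positive steady state $x$ lifts to $(x,v_1(x))$. The new Jacobian matrix is block triangular, and its additional eigenvalue is $-1$.
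\end{proof}

\begin{lemma}\label{lm:square}
A network with $s=r$ and $m\le r+1$ admits no nondegenerate multistationarity.
\end{lemma}
\begin{proof}
Let $x\ne x'$ be positive steady states, and put $\mu=\log x'-\log x\ne0$. Since $\dim\ker\cN\le1$, we have $v(x')=e^cv(x)$ for some $c\in\R$, that is, $\cY^\top\mu=c\one$. By \eqref{eq:jac}, $\Jac(x)\,\diag(x)\mu=c\,\cN v(x)=0$. As $S=\R^s$, the steady state $x$ is degenerate.
\end{proof}

\begin{lemma}\label{lm:575}
The following zero-one network has size $(5,7,5)$ and admits multistability:
\begin{gather*}
0\xrightarrow{\kappa_1}X_1+X_5,\qquad X_1+X_4\xrightarrow{\kappa_2}0,\qquad X_1+X_5\xrightarrow{\kappa_3}X_1,\qquad X_1\xrightarrow{\kappa_4}X_1+X_2+X_3+X_4,\\
X_2+X_4\xrightarrow{\kappa_5}X_3+X_4,\qquad X_3+X_5\xrightarrow{\kappa_6}X_4+X_5,\qquad X_1+X_2+X_3\xrightarrow{\kappa_7}X_1+X_2 .
\end{gather*}
\end{lemma}
\begin{proof}
First take $\kappa_1=\dots=\kappa_6=1$ and $\kappa_7=31/2$. Then
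\[
f=\bigl(1-x_1x_4,\ \ x_1-x_2x_4,\ \ x_1+x_2x_4-x_3x_5-\kappa_7x_1x_2x_3,\ \ x_1+x_3x_5-x_1x_4,\ \ 1-x_1x_5\bigr).
\]
For $0<t<1$, let $x=(t,\,t^2,\,t(1-t),\,1/t,\,1/t)$. At this point $f_1=f_2=f_4=f_5=0$, and
\[
f_3=g(t):=3t-1-\tfrac{31}{2}t^4(1-t).
\]
We have $g(0)=-1$, $g(\frac12)=\frac1{64}$, $g(\frac23)=-\frac5{243}$ and $g(1)=2$. So there is a steady state with $0<t<\frac12$ and another with $\frac23<t<1$. At each of them $\kappa_7x_1x_2x_3=3t-1$, and
\[
-\Jac(x)\,\diag(x)=
\begin{pmatrix}
1&0&0&1&0\\
-t&t&0&t&0\\
2t-1&2t-1&2t&-t&1-t\\
1-t&0&t-1&1&t-1\\
1&0&0&0&1
\end{pmatrix}.
\]
The leading principal minors of this matrix are
\[
1,\qquad t,\qquad 2t^2,\qquad t(9t^2-10t+3),\qquad 2t(2t-1)(3t-2).
\]
They are positive at both steady states. Hence the leading principal minors $\Delta_1,\dots,\Delta_5$ of $-\Jac(x)$ are positive there too. In particular, $r=5$.

To make both steady states stable, we use the diagonal scaling of Fisher and Fuller \cite{FF}. Let $D=\diag(1,\delta,\dots,\delta^4)$ with $\delta>0$. The map $\tilde x\mapsto f(D\tilde x)$ is the mass-action field of the same network with other positive rate constants. Each of our steady states $x$ gives a steady state $D^{-1}x$ of this field, with Jacobian matrix $\Jac(x)D$.

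The sum of the $k\times k$ principal minors of $-\Jac(x)D$ is $\delta^{k(k-1)/2}(\Delta_k+O(\delta))$. Put $\Delta_0=1$, and fix $k\in\{1,\dots,5\}$. Substitute $z=\delta^{k-1}\zeta$ into the characteristic polynomial of $\Jac(x)D$, divide by the lowest power of $\delta$, and let $\delta\to0$. The limit is $\zeta^{5-k}(\Delta_{k-1}\zeta+\Delta_k)$. So the five eigenvalues are
\[
-\delta^{k-1}\bigl(\Delta_k/\Delta_{k-1}+o(1)\bigr),\qquad k=1,\dots,5 .
\]
For small $\delta$, both steady states are stable.
\end{proof}

\section{Supporting information}\label{sec:app}
\subsection{S1 Appendix. Planar flows with negative divergence}
Throughout, $\Omega\subseteq\R^2$ is an open set defined by finitely many strict linear inequalities, and $F$ is a polynomial vector field with $\operatorname{div}F<0$ on $\Omega$. The first lemma combines the Poincar\'e--Bendixson theorem with Bendixson's criterion, which excludes periodic orbits in $\Omega$.

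\begin{lemma}[{\cite[Sections 3.7 and 3.9]{Pe}}]\label{lm:PB}
If a solution of $\dot u=F(u)$ stays in a compact subset of $\Omega$ for all $t\geq 0$, then its $\omega$-limit set contains a zero of $F$.
\end{lemma}

The second lemma says that the other solutions do not oscillate. Its proof adapts the Rolle-type argument for planar trajectories in Khovanskii's theory \cite{Kh}.

\begin{lemma}\label{lm:planar}
Let $\gamma\colon[0,T)\to\Omega$, with $T\le\infty$, be a solution of $\dot u=F(u)$ that lies in no compact subset of $\Omega$. Then, for every polynomial $q$, the sign of $q(\gamma(t))$ (positive, negative or zero) is constant for $t$ near $T$.
\end{lemma}
\begin{proof}
The map $\gamma$ is injective, since otherwise it would be constant or periodic and would have a compact image. Call a smooth embedded open arc in $\Omega$ \emph{transversal} if $F$ has a nonzero normal component at each of its points.

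We claim that $\gamma$ meets a transversal arc at most once. Suppose that it meets one twice, and take the compact subarc joining the two points. By transversality, $\gamma$ meets this subarc only finitely often in any compact time interval. Let $t_1<t_2$ be two consecutive meeting times, and let $\sigma$ be the part of the arc from $\gamma(t_1)$ to $\gamma(t_2)$. Then $\gamma([t_1,t_2])\cup\sigma$ is a piecewise smooth Jordan curve. The compact region $K$ that it bounds lies in $\Omega$, because $\Omega$ is convex.

There is no flux of $F$ across $\gamma([t_1,t_2])$. By Green's theorem, the outward flux across $\sigma$ equals $\int_K\operatorname{div}F<0$. The normal component of $F$ has constant sign on $\sigma$, so $F$ points into $K$ along $\sigma$. A solution can therefore leave $K$ neither through $\sigma$ nor, by uniqueness, across $\gamma([t_1,t_2])$. So $K$ is forward invariant; it is the usual trapping region from the proof of the Poincar\'e--Bendixson theorem. Thus $\gamma$ lies in the compact set $\gamma([0,t_2])\cup K\subset\Omega$. This contradiction proves the claim.

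Now let $q$ be a nonzero polynomial. Its zero set $Z$ in $\Omega$ is semialgebraic of dimension at most one. So $Z$ is a finite union of points and smooth embedded semialgebraic open arcs \cite[Proposition 2.9.10]{BCR}. On each arc, the set where the normal component of $F$ vanishes is semialgebraic, and hence is a finite union of points and subarcs. After subdividing, $Z$ consists of finitely many points, transversal arcs, and open arcs to which $F$ is everywhere tangent.

By injectivity and the claim, there is a time $t_0<T$ after which $\gamma$ meets none of the points and none of the transversal arcs. The set $J=\{t\in(t_0,T):q(\gamma(t))=0\}$ is closed in $(t_0,T)$. It is also open: if $t\in J$, then $\gamma(t)$ lies on a tangent arc, and by uniqueness $\gamma$ stays on that arc for nearby times. So $J$ is empty or all of $(t_0,T)$. In both cases the sign of $q(\gamma(t))$ is constant on $(t_0,T)$.
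\end{proof}

\end{document}
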